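\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\gld}{gl.\!dim}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dv}{\underline{dim}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bS}{\mathbb{S}}
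\newcommand{\M}{\mathtt{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}

\title[Rationality of Serre dimensions]{Rationality of Serre dimensions and shifting numbers for $\tau_2$-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The upper and lower Serre dimensions of an algebra are asymptotic substitutes for a fractional Calabi-Yau dimension. They are defined as limits, and Elagin and Lunts raised the question whether they are rational.

We show that the upper Serre dimension of every algebra of global dimension at most two is rational. If the cluster category of the algebra is Hom-finite, we show that both shifting numbers of every autoequivalence of the derived category are rational, and that the exponential of the entropy of the Serre functor is an algebraic integer.

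No assumption on the representation type is made.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{AO} Amiot and Oppermann compare the bounded derived category $\cD$ of an algebra $\Lambda$ of global dimension at most $2$ with its cluster category. They assume $\Lambda$ to be $\tau_2$-finite, which means that the cluster category is Hom-finite, and their main tool is the natural grading of the endomorphism ring $\widetilde{\Lambda}$ of $\Lambda$ in the cluster category. One of their main results depends on how the Serre functor $\bS$ moves objects through the cohomological degrees: it requires an object $X$ with $\bS^b X \cong X[a]$. Such an object need not exist. The aim of this paper is to show that a rational ratio $\frac{a}{b}$ is nevertheless always present asymptotically, and not only for the Serre functor.

If $F$ is an autoequivalence of $\cD$, the two ends of the complex $F^m \Lambda$ move with well-defined asymptotic speeds. These are the \emph{shifting numbers} of Fan and Filip \cite{FF}. For $F = \bS$ they are the \emph{upper} and \emph{lower Serre dimension} of Elagin and Lunts \cite{EL}. The growth of the size of $F^m \Lambda$ is measured by the \emph{entropy} $h_x(F)$, $x \in \R$, of Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}. All these invariants are a priori just real numbers.

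\begin{question}[see \cite{DHKK, EL}] \label{question}
Are Serre dimensions, and more generally shifting numbers, rational? Is the exponential of the entropy algebraic?
\end{question}

Positive answers have been obtained by computing the invariants. For the Serre functor this has been done for fractionally Calabi-Yau and hereditary algebras \cite{DHKK}, for tensor products of path algebras and orbifold projective lines \cite{Ela}, and for gentle algebras \cite{CES}. Here we prove the following, without computing any of the numbers involved.

\begin{theorem}[see Theorem~\ref{thm.shifting}]
Let $\Lambda$ be $\tau_2$-finite. Then both shifting numbers of any autoequivalence of $\cD$ are rational. In particular both Serre dimensions of $\Lambda$ are rational.
\end{theorem}

\begin{corollary}[see Corollary~\ref{cor.upper}]
The upper Serre dimension of any algebra of global dimension at most $2$ is rational.
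\end{corollary}

\begin{theorem}[see Theorem~\ref{thm.entropy}]
Let $\Lambda$ be $\tau_2$-finite. Then $e^{h_x(\bS)}$ is algebraic over $\Q(e^x)$ for every $x \in \R$, and $e^{h_0(\bS)}$ is an algebraic integer.
\end{theorem}

Our approach is as follows. Using the grading of $\widetilde{\Lambda}$ we record the indices of the summands of $F^m \Lambda$ in an invertible matrix $G_m$ over $\Z[t^{\pm 1}]$. We show that $G_{m+1} = A_m G_m$, with $A_m$ in a finite set (see Proposition~\ref{prop.matrices}). This alone says little, since piecewise linear recursions can produce transcendental growth rates, as they do in \cite{BDJ}. The additional input is that the extensions between $F^m \Lambda$ and $F^{m+j} \Lambda$ do not depend on $m$. It follows that $A_m$ can only change when certain integer linear forms are small on $G_m$. Hence a pattern of matrices which keeps recurring is periodic (see Proposition~\ref{prop.periodic}). By subadditive ergodic theory the growth rate is attained on a recurring pattern, so it comes from an eigenvalue (see Theorem~\ref{thm.growth}). To pass from the grading of $\widetilde{\Lambda}$ to the cohomological grading we run this argument for $F$ and the suspension simultaneously.

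Several ingredients are due to others. The index and its properties come from Dehy and Keller \cite{DK} and Palu \cite{Pal}. Computing morphism spaces by maximizing a linear form over submodules goes back to \cite{BKT, Fei}, and the spaces $E(X,L)$ below are those of Derksen and Fei \cite{DF}. The closest earlier work in method is that of Ishibashi and Kano \cite{IK}, who express the entropy of a cluster transformation by eigenvalues under the hypothesis that its sequence of linear pieces stabilizes. We need no such hypothesis.

The results have three limitations. They do not answer Question~\ref{question} in higher global dimension. We treat the entropy only for the Serre functor. Finally, we do not address the conjecture of \cite{AO} on when the orbit category and the cluster category coincide.

\section{Background and Notation}

Throughout, $\Lambda$ is a basic finite-dimensional algebra over an algebraically closed field $k$ with $\gld \Lambda \leq 2$, and $P_1, \ldots, P_r$ are its indecomposable projective modules. We write $D$ for the $k$-dual, $\cD$ for the bounded derived category of $\Lambda$, and $\bS = D\Lambda \otimes^L_{\Lambda} -$ for its Serre functor. We set $\bS_2 = \bS[-2]$. Autoequivalences are $k$-linear and triangulated, so they commute with $\bS_2$ up to natural isomorphism. Since $\gld \Lambda \leq 2$ we have
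\begin{equation} \label{eq.aisles}
\begin{aligned}
\bS_2^{-1} \cD^{\leq 0} & \subseteq \cD^{\leq 0}, & \bS_2^{-1} \cD^{\geq 0} & \subseteq \cD^{\geq -2}, \\
\bS_2 \cD^{\leq 0} & \subseteq \cD^{\leq 2}, & \bS_2 \cD^{\geq 0} & \subseteq \cD^{\geq 0}.
\end{aligned}
\end{equation}
In particular $\bS_2^i \Lambda \in \cD^{\geq 2}$ for $i > 0$.

\subsection{Shifting numbers and entropy}

For $0 \neq X \in \cD$ let $\sup X$ and $\inf X$ be the largest and the smallest degree in which $X$ has cohomology. The object $X$ is an iterated extension of objects $P_a[-i]$ with $i \leq \sup X$. Hence for any autoequivalence $F$
\begin{equation} \label{eq.sup}
\sup FX \leq \sup F\Lambda + \sup X.
\end{equation}
Serre duality gives
\begin{equation} \label{eq.dual}
H^i(F^m \Lambda) \cong D H^{-i}(\bS F^{-m} \Lambda).
\end{equation}
Thus $\sup F^m \Lambda$ is subadditive in $m \in \Z$, and $\inf F^m \Lambda + \sup F^{-m} \Lambda$ is bounded. So the first two limits below exist, are finite, and satisfy $\sh^+(F) = -\sh^-(F^{-1})$. For the third one see \cite[Theorem~2.6]{DHKK}.

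\begin{definition}
The \emph{shifting numbers} and the \emph{entropy} of $F$ are
\begin{gather*}
\sh^+(F) = - \lim_{m \to \infty} \frac{\inf F^m \Lambda}{m}, \qquad \sh^-(F) = - \lim_{m \to \infty} \frac{\sup F^m \Lambda}{m}, \\
h_x(F) = \lim_{m \to \infty} \frac{1}{m} \log \sum_i \dim H^i(F^m \Lambda) \, e^{-ix}.
\end{gather*}
The \emph{upper} and \emph{lower Serre dimension} of $\Lambda$ are $\sh^+(\bS)$ and $\sh^-(\bS)$.
\end{definition}

\begin{definition}
The algebra $\Lambda$ is \emph{$\tau_2$-finite} if the graded algebra $\widetilde{\Lambda} = \bigoplus_{m \geq 0} \Hom_{\cD}(\Lambda, \bS_2^{-m} \Lambda)$ is finite-dimensional.
\end{definition}

\begin{observation} \label{obs.two}
We have $\sh^+(\bS) \leq 2$, and the inequality is strict if and only if $\Lambda$ is $\tau_2$-finite.
\end{observation}

\begin{proof}
We have $\sh^+(\bS) = 2 + \lim \frac{1}{m} \sup \bS_2^{-m} \Lambda$. The sequence $\sup \bS_2^{-m} \Lambda$ is subadditive, non-increasing, and starts at $0$. So the limit is negative if and only if $H^0(\bS_2^{-m} \Lambda) = 0$ for $m \gg 0$.
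\end{proof}

\subsection{The graded index}

From now on $\Lambda$ is $\tau_2$-finite, except in Corollary~\ref{cor.upper}. We set $\cU = \add \{ \bS_2^i \Lambda \mid i \in \Z \}$. Its indecomposable objects $\bS_2^i P_a$ are pairwise non-isomorphic. By a \emph{module} we mean a finite length contravariant $k$-linear functor from $\cU$ to vector spaces, or equivalently a finite-dimensional graded $\widetilde{\Lambda}$-module. We write $\modules \cU$ for the category of modules, and $\ell(L)$ for the length of $L$.

\begin{theorem}[{\cite[Theorem~4.10]{Ami}, \cite[Theorem~1.23]{Iya}, \cite{KZ}}] \label{thm.known}
\
\begin{enumerate}
\item For $X, Y \in \cD$ we have $\Hom(\bS_2^i X, Y) = 0$ for almost all $i$.
\item The subcategory $\cU$ is cluster tilting. In particular $\Hom(\cU, \cU[1]) = 0$, and every $X \in \cD$ lies in a triangle
\begin{equation} \label{eq.pres}
U_1 \longrightarrow U_0 \longrightarrow X \longrightarrow U_1[1], \qquad U_0, U_1 \in \cU.
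\end{equation}
\item The functor $\M X = \Hom(-,X)|_{\cU}$ induces an equivalence from $\cD / (\cU[1])$ to $\modules \cU$.
\end{enumerate}
\end{theorem}

We call \eqref{eq.pres} a \emph{presentation} of $X$, and call it \emph{minimal} if its first map is radical. Every presentation is the sum of the minimal one and a contractible one.

Let $R = \Z[t^{\pm 1}]$. Inequalities between elements of $R$, or matrices over $R$, are meant coefficientwise. A bar denotes evaluation at $t = 1$. We set
\[ \langle X, Y \rangle = \sum_i \dim \Hom(\bS_2^i X, Y) \, t^i \in R, \]
and call $X$ \emph{rigid} if $\langle X, X[1] \rangle = 0$, that is, if $X$ is rigid in the cluster category. Note that $F \Lambda$ is rigid for every autoequivalence $F$.

We identify the split Grothendieck group of $\cU$ with the module of columns $R^r$, in such a way that $[\bS_2^i P_a]$ is $t^i$ times the $a$-th basis vector. The \emph{index} of $X$ is $\ind X = [U_0] - [U_1] \in R^r$.

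The next lemma is due to Palu \cite{Pal} in the $2$-Calabi-Yau case. We include his argument to make clear that it applies to $\cD$.

\begin{lemma} \label{lem.palu}
There is a homomorphism $\theta \colon K_0(\modules \cU) \to R^r$ with $\theta[\M C] = \ind C + \ind C[-1]$. For any triangle $X \to Y \to Z \xrightarrow{\varepsilon} X[1]$ we have
\[ \ind X - \ind Y + \ind Z = \theta [\Img \M \varepsilon]. \]
\end{lemma}

\begin{proof}
Assume first that $\M \varepsilon = 0$. Pulling back along $U_0^Z \to Z$ gives a triangle $U_1^Z \to X \oplus U_0^Z \to Y$. By the octahedral axiom the cocone of $U_0^X \oplus U_0^Z \to Y$ is an extension of $U_1^Z$ by $U_1^X$, and this extension splits. So $\ind Y = \ind X + \ind Z$.

The vector $\ind C + \ind C[-1]$ vanishes for $C \in \cU[1]$, so it only depends on $\M C$. An epimorphism of modules lifts to a map $C \to C''$. Adding an object of $\cU[1]$ to $C$ we may assume that $\M C[-1] \to \M C''[-1]$ is onto as well. Let $C'$ be the cocone. Then $\M C'$ is the kernel of the given epimorphism, and the first paragraph applies both to $C' \to C \to C''$ and to its desuspension. Hence $\theta$ is well-defined on $K_0$.

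In general, Theorem~\ref{thm.known}(3) lets us factor $\varepsilon$ as $Z \to C \to X[1]$, where $\M$ sends the first map to an epimorphism and the second one to a monomorphism. The octahedral axiom gives triangles
\[ Y' \to Z \to C, \qquad C[-1] \to X \to Y'', \qquad Y' \to Y \to Y'', \]
all of whose connecting maps are killed by $\M$. The first paragraph, applied to these three triangles, gives the formula.
\end{proof}

\begin{observation} \label{obs.size}
If the presentation \eqref{eq.pres} is minimal, then for all $a$
\begin{gather*}
[U_0]_a \leq \langle P_a, X \rangle \leq \sum_b \langle P_a, P_b \rangle [U_0]_b, \\
t^{-1} [U_1]_a \leq \langle P_a, X[1] \rangle \leq \sum_b \langle P_a, P_b[2] \rangle [U_1]_b.
\end{gather*}
\end{observation}

\begin{proof}
Let $V \in \cU$ be indecomposable. The map $\Hom(V,U_0) \to \Hom(V,X)$ is onto, and its kernel consists of radical maps. This gives the first line. The kernel of $\Hom(U_1,V) \to \Hom(X[-1],V) \cong D\Hom(V, \bS_2 X[1])$ also consists of radical maps, and $\Hom(V,X[1])$ embeds into $\Hom(V,U_1[2])$. This gives the second line.
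\end{proof}

\section{Connection to graded modules}

In this section we describe how autoequivalences act on indices of rigid objects.

For a module $L$ let $\dv L$ be the row vector with entries $\sum_i \dim L(\bS_2^i P_a) \, t^{-i}$. A presentation of $X$ gives an exact sequence
\[ 0 \longrightarrow \Hom(\M X, L) \longrightarrow L(U_0) \longrightarrow L(U_1) \longrightarrow E(X,L) \longrightarrow 0, \]
which defines a right exact functor $E(X,-)$. By the long exact Hom-sequence $E(X, \M Y)$ embeds into $\Hom(X,Y[1])$. Moreover $DE(X,L) \cong \Hom(L, N_X)$, where $N_X$ is the kernel of the map of modules $D\Hom(U_1,-) \to D\Hom(U_0,-)$. We set
\[ \mathsf{h}(X,L) = \sum_i \dim \Hom(\M \bS_2^i X, L) \, t^{-i}, \qquad \mathsf{e}(X,L) = \sum_i \dim E(\bS_2^i X, L) \, t^{-i}. \]
Then $\mathsf{h}(X,L) - \mathsf{e}(X,L) = \dv L \cdot \ind X$.

\begin{definition}
The \emph{defect} of a submodule $L' \subseteq L$ at $X$ is
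\begin{align*}
\mathsf{d}(X, L' \subseteq L) & = \mathsf{h}(X,L) - \dv L' \cdot \ind X \\
& = \mathsf{e}(X,L) + \dv (L/L') \cdot \ind X.
\end{align*}
\end{definition}

The defect is additive in $X$. It is non-negative, being the sum of $\mathsf{h}(X,L) - \mathsf{h}(X,L')$ and $\mathsf{e}(X,L')$. The point of the following lemma is that its bound does not involve the sizes of $X$ and $Y$.

\begin{lemma} \label{lem.key}
Let $X, Y \in \cD$ with $X$ rigid, and let $c = 1 + \overline{\langle X \oplus Y, (X \oplus Y)[1] \rangle}$. Then every module $L$ has a submodule $L'$ such that
\[ \mathsf{d}(X, L' \subseteq L) = 0 \qquad \text{and} \qquad \overline{\mathsf{d}}(Y, L' \subseteq L) \leq 2 c \, \ell(L). \]
\end{lemma}

\begin{proof}
Call a submodule of $L$ admissible if it contains the images of all maps $\M \bS_2^i X \to L$. Choose an admissible $L'$ for which the integer
\[ \Psi(L') = \overline{\mathsf{h}}(Y,L') - c \, \ell(L') \]
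is maximal.

We claim that $\mathsf{e}(X,L') = 0$. Otherwise there is a non-zero map from $L'$ to $N = N_{\bS_2^i X}$ for some $i$. Let $L''$ be its kernel. Since $X$ is rigid we have $\Hom(\M \bS_2^j X, N) = 0$ for all $j$, so $L''$ is admissible. Furthermore
\[ \overline{\mathsf{h}}(Y,L') - \overline{\mathsf{h}}(Y,L'') \leq \overline{\mathsf{h}}(Y,N) \leq \overline{\langle X, Y[1] \rangle} < c. \]
Thus $\Psi(L'') > \Psi(L')$, a contradiction. As $\mathsf{h}(X,L') = \mathsf{h}(X,L)$, the claim shows that the defect at $X$ vanishes.

The sum of the images of all maps $\M \bS_2^i (X \oplus Y) \to L'$ is admissible, and $\mathsf{h}(Y,-)$ takes the same value on it as on $L'$. By maximality it equals $L'$. So $L'$ is a quotient of a sum of at most $\ell(L)$ modules $\M \bS_2^i (X \oplus Y)$. By right exactness $\overline{\mathsf{e}}(Y,L') \leq c \, \ell(L)$. Finally $\Psi(L') \geq \Psi(L)$ gives $\overline{\mathsf{h}}(Y,L) - \overline{\mathsf{h}}(Y,L') \leq c \, \ell(L)$. Adding these two estimates gives the bound.
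\end{proof}

As a special case we recover the sign-coherence of \cite{DK}.

\begin{corollary} \label{cor.sign}
Let $X$ be rigid, with minimal presentation \eqref{eq.pres}. Then for each $a$ one of $[U_0]_a$ and $[U_1]_a$ vanishes.
\end{corollary}

\begin{proof}
For the simple module $L$ at $P_a$ we have $\mathsf{h}(X,L) = [U_0]_a$ and $\mathsf{e}(X,L) = [U_1]_a$. These are the defects of the two submodules of $L$.
\end{proof}

\begin{construction}
Let $B$ be the $r \times r$ matrix over $R$ whose $a$-th column is the image under $\theta$ of the simple module at $P_a$. For an autoequivalence $F$ we denote by
\begin{itemize}
\item $G_F$ the matrix whose $b$-th column is $\ind FP_b$,
\item $L_a^F$ the module $V \mapsto D\Hom(P_a, FV[1])$, and
\item $\mathscr{Q}_F$ the finite set of matrices whose $a$-th row is, for each $a$, the vector $\dv$ of a quotient of $L_a^F$.
\end{itemize}
\end{construction}

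\begin{proposition} \label{prop.matrices}
The matrices $G_F$ lie in $\GL_r(R)$. For any two autoequivalences $F$ and $H$ there is a matrix $Q(F,H) \in \mathscr{Q}_F$, such that the following hold for all $F$, $H$ and $H'$.
\begin{enumerate}
\item $G_{FH} = (G_F - B \, Q(F,H)) \, G_H$.
\item $(Q(F,H) - Q(F,H')) \, G_{H'} \geq 0$.
\item The value at $t = 1$ of the matrix in (2) is bounded in terms of $F$ and $\overline{\langle Y, Y[1] \rangle}$ only, where $Y = H\Lambda \oplus H'\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply $F$ to a presentation of an object $X$, and let $\varepsilon \colon FX \to FU_1[1]$ be the connecting map. Then $\Img \M \varepsilon$ is the kernel of $\M FU_1[1] \to \M FU_0[1]$. So its value at $\bS_2^j P_a$ is dual to $E(\bS_2^{-j} X, L_a^F)$. The homomorphism $\theta$ sends the simple module at $\bS_2^j P_a$ to $t^j$ times the $a$-th column of $B$. Hence Lemma~\ref{lem.palu} gives
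\[ \ind FX = G_F \ind X + B \cdot \big( \mathsf{e}(X, L_a^F) \big)_a. \]
Writing $E_H$ for the matrix with entries $\mathsf{e}(HP_b, L_a^F)$ we obtain
\[ G_{FH} = G_F G_H + B E_H. \]

For $Q \in \mathscr{Q}_F$ the entries of $E_H + Q G_H$ are defects at the objects $HP_b$, so they are non-negative. By Lemma~\ref{lem.key} with $X = H\Lambda$ there is some $Q$ for which they all vanish, and this $Q$ satisfies (1). Taking $F = H^{-1}$ in (1) shows that $G_H$ is invertible. It follows that $Q = -E_H G_H^{-1}$ is unique. We call it $Q(F,H)$.

The matrix in (2) equals $E_{H'} + Q(F,H) G_{H'}$, so it is non-negative. For (3) apply Lemma~\ref{lem.key} to the objects $H\Lambda$ and $H'\Lambda$ and the modules $L_a^F$. By uniqueness the submodules it provides give the matrix $Q(F,H)$, so the bound of the lemma applies to $E_{H'} + Q(F,H) G_{H'}$.
\end{proof}

We will measure elements $p \in R$ by one of the following \emph{absolute values}:
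\[ |p|_s = |p(s)| \quad \text{for a real number } s > 0, \qquad |p|_{\infty} = e^{\deg p}. \]
Each of them is induced by a homomorphism from $R$ to a valued field, namely $\R$ or $\Q(t)$. For each of them $0 \leq p \leq q$ implies $|p| \leq |q|$. The norm $\|A\|$ of a matrix is the sum of the absolute values of its entries.

\begin{corollary} \label{cor.norm}
For each of these absolute values there is a constant $C$ such that
\[ \| G_{FH} G_H^{-1} \| \leq C \, \|G_F\| \]
for all autoequivalences $F$ and $H$.
\end{corollary}

\begin{proof}
The $(a,b)$-entry of $Q(F,H)$ lies between $0$ and $(\dv L_a^F)_b = \langle P_a, FP_b[1] \rangle$. By Observation~\ref{obs.size} and Corollary~\ref{cor.sign} its absolute value is at most a constant times $\|G_F\|$. Now use Proposition~\ref{prop.matrices}(1).
\end{proof}

\section{Recurrent patterns and growth rates}

In this section we fix an autoequivalence $F$. For $\gamma = (m,n) \in \Z^2$ we write $F^{\gamma} = F^m[n]$ and $G_{\gamma} = G_{F^{\gamma}}$. The letter $\delta$ always denotes one of the four vectors $\pm(1,0)$, $\pm(0,1)$. We set
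\[ Q_{\delta}(\gamma) = Q(F^{\delta}, F^{\gamma}), \qquad A_{\delta}(\gamma) = G_{\delta} - B \, Q_{\delta}(\gamma). \]
By Proposition~\ref{prop.matrices} we have $G_{\gamma + \delta} = A_{\delta}(\gamma) G_{\gamma}$ and
\begin{equation} \label{eq.positive}
(Q_{\delta}(\gamma') - Q_{\delta}(\gamma)) \, G_{\gamma} \geq 0.
\end{equation}
Since $\langle F^{\gamma} \Lambda, F^{\gamma'} \Lambda[1] \rangle$ only depends on $\gamma' - \gamma$, the value of \eqref{eq.positive} at $t = 1$ is bounded in terms of $\gamma' - \gamma$. Taking the difference of two such matrices we find that, for fixed $\beta$ and $\beta'$,
\begin{equation} \label{eq.bounded}
\big( \overline{Q}_{\delta}(\gamma + \beta') - \overline{Q}_{\delta}(\gamma) \big) \, \overline{G}_{\gamma + \beta} \quad \text{is bounded as a function of } \gamma.
\end{equation}

\subsection{Recurrence implies periodicity}

The assignment $\omega_0 \colon \gamma \mapsto (Q_{\delta}(\gamma))_{\delta}$ is a map from $\Z^2$ to a finite set. Let $\Omega$ be the closure of the set of its translates $\omega_0(\gamma + \cdot)$ in the product topology. This is a compact metrizable space, whose elements we call \emph{patterns}.

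\begin{proposition} \label{prop.periodic}
Let $\omega \in \Omega$, and let $\Gamma = \{ \beta \in \Z^2 \mid \omega(\beta + \cdot) = \omega \}$ be its group of periods. Then there is a finite set $W \subset \Z^2$ such that
\[ \{ \beta \in \Z^2 \mid \omega(\beta + \cdot) \text{ agrees with } \omega \text{ on } W \} \]
is contained in finitely many cosets of $\Gamma$.
\end{proposition}

\begin{proof}
We write $Q_{\delta}^{\omega}(\beta)$ for the components of $\omega(\beta)$, and $A_{\delta}^{\omega}(\beta) = G_{\delta} - B Q_{\delta}^{\omega}(\beta)$. Let $Z \subseteq \Q^r$ be the smallest space of row vectors which contains the rows of all matrices $\overline{Q}{}_{\delta}^{\omega}(\beta) - \overline{Q}{}_{\delta}^{\omega}(0)$, and which is stable under right multiplication by the four matrices $\overline{A}{}_{\delta}^{\omega}(0)$. The rows of $\overline{A}{}_{\delta}^{\omega}(\beta) - \overline{A}{}_{\delta}^{\omega}(0)$ lie in $Z$, so $Z$ is stable under all $\overline{A}{}_{\delta}^{\omega}(\beta)$. Let $Y$ be an integer matrix whose rows span $Z$. We say that $\gamma$ \emph{matches on} a set $W$ if $\omega_0(\gamma + \cdot)$ agrees with $\omega$ on $W$.

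\emph{Step 1. There are a finite set $W$ and a number $N$ such that $Y \overline{G}_{\gamma}$ takes at most $N$ values as $\gamma$ runs over the points matching on $W$.}

Call a row vector $z$ controlled if there is a finite set $W$ containing $0$ such that, for each fixed $\beta$, the vector $z \overline{G}_{\gamma + \beta}$ stays bounded as $\gamma$ runs over the points matching on $W$. The controlled vectors form a subspace. By \eqref{eq.bounded} it contains the rows of $\overline{Q}{}_{\delta}^{\omega}(\beta') - \overline{Q}{}_{\delta}^{\omega}(0)$, for which we may take $W = \{0, \beta'\}$. The identity
\[ z \overline{A}_{\delta}(\gamma) \overline{G}_{\gamma + \beta} = z \overline{G}_{\gamma + \beta + \delta} + z \overline{B} \, \big( \overline{Q}_{\delta}(\gamma + \beta) - \overline{Q}_{\delta}(\gamma) \big) \overline{G}_{\gamma + \beta} \]
and \eqref{eq.bounded} show that it is stable under $\overline{A}{}_{\delta}^{\omega}(0)$. So all rows of $Y$ are controlled. As $Y \overline{G}_{\gamma}$ is an integer matrix, Step~1 follows.

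\emph{Step 2. Assume that $\omega_0(\gamma)$ and $\omega_0(\gamma')$ are values of $\omega$, and that $Y \overline{G}_{\gamma} = Y \overline{G}_{\gamma'}$. Then $\omega_0(\gamma) = \omega_0(\gamma')$, and $Y \overline{G}_{\gamma + \delta} = Y \overline{G}_{\gamma' + \delta}$ for all $\delta$.}

Let $\Delta = Q_{\delta}(\gamma') - Q_{\delta}(\gamma)$. The rows of $\overline{\Delta}$ lie in $Z$, so $\overline{\Delta} \, \overline{G}_{\gamma} = \overline{\Delta} \, \overline{G}_{\gamma'}$. On the other hand $\Delta G_{\gamma} \geq 0 \geq \Delta G_{\gamma'}$ by \eqref{eq.positive}. Thus $\Delta G_{\gamma}$ has non-negative coefficients and vanishes at $t = 1$, so it is zero. Since $G_{\gamma}$ is invertible we get $\Delta = 0$. In particular $A_{\delta}(\gamma) = A_{\delta}(\gamma')$. The rows of $Y \overline{A}_{\delta}(\gamma)$ lie in $Z$, and the second claim follows.

\emph{Step 3. Among any $N+1$ elements $\beta_0, \ldots, \beta_N$ of the set in the statement, two are congruent modulo $\Gamma$.}

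For each $n$ choose $\gamma_n$ matching on the square $[-n,n]^2$. For large $n$ all points $\gamma_n + \beta_j$ match on $W$. By Step~1 there are $i \neq j$ such that $Y \overline{G}_{\gamma_n + \beta_i} = Y \overline{G}_{\gamma_n + \beta_j}$ for infinitely many $n$. Given $\beta \in \Z^2$, fix a lattice path from $0$ to $\beta$. Take one of these $n$ so large that the translates of the path by $\beta_i$ and $\beta_j$ lie in the square. Applying Step~2 along the path gives $\omega(\beta_i + \beta) = \omega(\beta_j + \beta)$. Hence $\beta_i - \beta_j \in \Gamma$.
\end{proof}

\subsection{Growth rates come from eigenvalues}

Fix one of our absolute values. By Corollary~\ref{cor.norm} the function $\gamma \mapsto \log (C \|G_{\gamma}\|)$ is subadditive on $\Z^2$. So for $v \in \R^2$ the limit
\[ \lambda(v) = \lim_{n \to \infty} \frac{1}{n} \log \|G_{\gamma_n}\|, \qquad \text{where } \gamma_n = nv + O(1), \]
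exists and does not depend on the choice of the $\gamma_n$. The function $\lambda$ is finite, positively homogeneous and convex, hence continuous. We write $\lambda_s$ or $\lambda_{\infty}$ to indicate the absolute value.

We need the following result from ergodic theory.

\begin{theorem}[{\cite{Sch}, \cite[Appendix~A]{Mor}}] \label{thm.ergodic}
Let $T$ be a continuous self-map of a non-empty compact metrizable space. Let $f_n$ be continuous real functions with $f_{n+n'} \leq f_n + f_{n'} \circ T^n$. Then there is an ergodic $T$-invariant probability measure $\nu$ such that
\[ \lim_{n \to \infty} \frac{1}{n} \int f_n \, d\nu = \lim_{n \to \infty} \frac{1}{n} \max f_n. \]
\end{theorem}

By Kingman's subadditive ergodic theorem $f_n/n$ tends to this limit $\nu$-almost everywhere. By Poincar\'e's recurrence theorem $\nu$-almost every point returns infinitely often to each of its neighborhoods. So there is a point with both properties.

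\begin{theorem} \label{thm.growth}
Fix an absolute value and a vector $v \in \R^2$. Then there are a subgroup $\Gamma \subseteq \Z^2$ whose real span $\Gamma_{\R}$ contains $v$, and a homomorphism $\Pi \colon \Gamma \to \GL_r(R)$, with the following properties.
\begin{enumerate}
\item For every one of our absolute values we have $\|\Pi_{\beta}\| \leq C \|G_{\beta}\|$ for all $\beta \in \Gamma$, with $C$ as in Corollary~\ref{cor.norm}.
\item For the fixed absolute value, $\Pi$ has an eigencharacter $\chi$ over the algebraic closure of the valued field, such that the linear form $\varphi$ on $\Gamma_{\R}$ extending $\log |\chi|$ satisfies $\varphi \leq \lambda$ and $\varphi(v) = \lambda(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix $G_{\gamma + \beta} G_{\gamma}^{-1}$ is a product of matrices $A_{\delta}$ along a lattice path. So it only depends on $\beta$ and on the restriction of $\omega_0(\gamma + \cdot)$ to a finite set. It therefore extends to a locally constant function $\Pi_{\beta}(\omega)$ on $\Omega$. We have
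\begin{gather*}
\Pi_{\beta + \beta'}(\omega) = \Pi_{\beta'}(\omega(\beta + \cdot)) \, \Pi_{\beta}(\omega), \\
\Pi_{\beta}(\omega_0) = G_{\beta}, \qquad \|\Pi_{\beta}(\omega)\| \leq C \|G_{\beta}\|.
\end{gather*}

Let $\mathscr{P}$ be the set of sequences $(\gamma_n)_{n \geq 0}$ in $\Z^2$ with $\gamma_0 = 0$, such that both coordinates of $\gamma_{n'} - \gamma_n - (n'-n)v$ lie in $[-1,1]$ for all $n, n'$. It is compact and contains the sequence $\lfloor nv \rfloor$. On $\Omega \times \mathscr{P}$ consider
\begin{align*}
T(\omega, (\gamma_n)) & = \big( \omega(\gamma_1 + \cdot), (\gamma_{n+1} - \gamma_1) \big), \\
f_n(\omega, (\gamma_j)) & = \log \|\Pi_{\gamma_n}(\omega)\|.
\end{align*}
The formulas above show that Theorem~\ref{thm.ergodic} applies, and that $\frac{1}{n} \max f_n$ tends to $\lambda(v)$. So there is a recurrent point $(\omega, (\gamma_n))$ at which $f_n/n$ tends to $\lambda(v)$.

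Let $\Gamma$ be the group of periods of $\omega$, and set $\Pi_{\beta} = \Pi_{\beta}(\omega)$. On $\Gamma$ this is a homomorphism satisfying (1). By recurrence and Proposition~\ref{prop.periodic} there are $n_0 < n_1 < \cdots$ such that all $\beta_j = \gamma_{n_j} - \gamma_{n_0}$ lie in $\Gamma$. Since $\beta_j / n_j$ tends to $v$ we have $v \in \Gamma_{\R}$. Since $\Pi_{\gamma_{n_j}} = \Pi_{\gamma_{n_0}} \Pi_{\beta_j}$ we have
\[ \lim_{j \to \infty} \frac{1}{n_j} \log \|\Pi_{\beta_j}\| = \lambda(v). \]

Now extend the absolute value to the algebraic closure, and decompose $\Pi$ into simultaneous generalized eigenspaces. On each of them $\Pi$ is a character times a unipotent representation, and the entries of the latter are polynomials in $\beta$. Hence
\[ \log \|\Pi_{\beta}\| = \max_{\chi} \log |\chi(\beta)| + O(\log(2 + |\beta|)) \qquad \text{for } \beta \in \Gamma. \]
By (1) all the linear forms $\log |\chi|$ are bounded above by $\lambda$. By the limit above one of them takes the value $\lambda(v)$ at $v$.
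\end{proof}

\section{Shifting numbers and Serre dimensions}

We first translate the cohomological degree into the degree in $t$. The degree of a vector is the largest degree of its entries.

\begin{lemma} \label{lem.degree}
Let $X \in \cD$ be rigid and non-zero.
\begin{enumerate}
\item If $\sup X < 0$ then $\deg \ind X \leq 0$.
\item If $\sup X > 0$ then $\deg \ind X > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sup X < 0$, then by \eqref{eq.aisles} both $\langle \Lambda, X \rangle$ and $\langle \Lambda, X[1] \rangle$ only involve negative powers of $t$. So (1) follows from Observation~\ref{obs.size}.

If $\deg \ind X \leq 0$, then by Corollary~\ref{cor.sign} both terms of the minimal presentation lie in $\add \{ \bS_2^i \Lambda \mid i \leq 0 \} \subseteq \cD^{\leq 0}$. Hence $X \in \cD^{\leq 0}$. This proves (2).
\end{proof}

\begin{theorem} \label{thm.shifting}
Let $\Lambda$ be $\tau_2$-finite, and let $F$ be an autoequivalence of $\cD$. Then $\sh^+(F)$ and $\sh^-(F)$ are rational.
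\end{theorem}

\begin{proof}
Since $\sh^+(F) = -\sh^-(F^{-1})$, it suffices to show that
\[ \alpha = \lim_{m \to \infty} \frac{\sup F^m \Lambda}{m} \]
is rational. We have $\sup F^m \Lambda[n] = \sup F^m \Lambda - n$. Applying Lemma~\ref{lem.degree} to the summands of $F^m \Lambda[n]$ we find $\lambda_{\infty}(1,y) \leq 0$ for $y > \alpha$, and $\lambda_{\infty}(1,y) \geq 0$ for $y < \alpha$. By continuity
\[ \lambda_{\infty}(1, \alpha) = 0. \]
By \eqref{eq.aisles} we have $\sup \bS_2^j \Lambda[2j+1] < 0$ for $j \geq 0$. So $\deg \ind P_a[2j+1] \leq -j$ by Lemma~\ref{lem.degree}(1), and therefore
\[ \lambda_{\infty}(0,1) \leq -\tfrac{1}{2}. \]

Assume that $\alpha$ is irrational, and apply Theorem~\ref{thm.growth} to $|\cdot|_{\infty}$ and $v = (1,\alpha)$. The subspace $\Gamma_{\R}$ is rational and contains $v$, so it is all of $\R^2$. On the non-zero elements of the algebraic closure of $\Q(t)$ the function $\log |\cdot|_{\infty}$ takes rational values. So the linear form $\varphi$ has rational coefficients. It vanishes at $(1,\alpha)$, hence it is zero. This contradicts $\varphi(0,1) \leq \lambda_{\infty}(0,1) < 0$.
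\end{proof}

\begin{corollary} \label{cor.upper}
Let $\Lambda$ be any finite-dimensional algebra with $\gld \Lambda \leq 2$. Then the upper Serre dimension of $\Lambda$ is rational. If it is different from $2$, the lower Serre dimension is rational too.
\end{corollary}

\begin{proof}
By Observation~\ref{obs.two}, either $\sh^+(\bS) = 2$ or Theorem~\ref{thm.shifting} applies.
\end{proof}

\begin{example}
The two Serre dimensions of a $\tau_2$-finite algebra can differ. Let $\Lambda$ be given by an oriented cycle of length three, with one zero relation of length two. It is observed in \cite{AO} that $\Lambda$ is $\tau_2$-finite, and that there are non-zero objects $X$ and $Y$ with $\bS X \cong X$ and $\bS^2 Y \cong Y[3]$. By \eqref{eq.sup} we get $\sh^-(\bS) \leq 0$ and $\sh^+(\bS) \geq \frac{3}{2}$.
\end{example}

\section{The entropy of the Serre functor}

\begin{theorem} \label{thm.entropy}
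Let $\Lambda$ be $\tau_2$-finite. Then $e^{h_x(\bS)}$ is algebraic over $\Q(e^x)$ for every $x \in \R$. Moreover $e^{h_0(\bS)}$ is an algebraic integer.
\end{theorem}

For the proof we read the table of numbers
\[ c(m,n) = \dim H^{-n}(\bS_2^{-m} \Lambda), \qquad n \geq 0, \]
in both directions. By \eqref{eq.aisles} we have $c(m,n) = 0$ unless $m \geq n/2$. Summing over $n$ computes the entropy of $\bS_2^{-1}$. Summing over $m$ gives
\[ p_n = \sum_m c(m,n) \, t^m = \langle \Lambda, \Lambda[-n] \rangle, \]
to which Theorem~\ref{thm.growth} applies. For $s > 0$ we set $\mu(s) = \lambda_s(0,-1)$. This does not depend on the autoequivalence $F$ of Section~4.

\begin{lemma} \label{lem.mu}
\
\begin{enumerate}
\item The function $\mu$ is continuous, and $\mu(s)$ tends to $-\infty$ as $s$ tends to $0$.
\item For $x \in \R$ and $s_x = e^{-h_x(\bS_2^{-1})}$ we have $\mu(s_x) = -x$.
\end{enumerate}
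\end{lemma}

\begin{proof}
By Observation~\ref{obs.size} and Corollary~\ref{cor.sign} there are constants $C'$ and $C''$, depending on $s$, such that for $n \geq 1$
\[ p_n(s) \leq C' \|G_{(0,-n)}\|_s \leq C'' (p_n(s) + p_{n-1}(s)). \]
Hence
\begin{equation} \label{eq.mu}
\mu(s) = \limsup_{n \to \infty} \frac{1}{n} \log p_n(s).
\end{equation}

(1) The matrix $G_{(0,-n)}$ is a product of $n$ matrices from a finite set. So the exponents of $t$ occurring in it lie in $[-Kn,Kn]$ for some constant $K$. By Corollary~\ref{cor.sign} each of its entries has coefficients of a single sign. Thus $|\mu(s) - \mu(s')| \leq K \, |\log (s/s')|$. For $s \leq 1$ we have $p_n(s) \leq s^{n/2} p_n(1)$, so $\mu(s) \leq \mu(1) + \frac{1}{2} \log s$.

(2) By the definition of entropy the series
\[ \sum_{m,n} c(m,n) \, s^m e^{nx} = \sum_n p_n(s) \, e^{nx} \]
converges for $s < s_x$ and diverges for $s > s_x$. By \eqref{eq.mu} we have $\mu(s) \leq -x$ in the first case and $\mu(s) \geq -x$ in the second. The claim follows by continuity.
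\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.entropy}]
By \eqref{eq.dual} we have $h_x(\bS) = h_{-x}(\bS^{-1}) = h_{-x}(\bS_2^{-1}) + 2x$. So we have to show that $s_x$ is algebraic over $\Q(e^x)$, and that $s_0^{-1}$ is an algebraic integer.

Apply Theorem~\ref{thm.growth} to $|\cdot|_{s_x}$ and $v = (0,-1)$. Since $v \in \Gamma_{\R}$, there is an integer $d \geq 1$ with $dv \in \Gamma$. Let $A = \Pi_{dv} \in \GL_r(R)$. By part (1) of that theorem the spectral radius of the real matrix $A(s)$ is at most $e^{d \mu(s)}$ for all $s > 0$. By part (2) equality holds for $s = s_x$. So $A(s_x)$ has an eigenvalue of modulus $e^{-dx}$. Multiplying it by its complex conjugate, we see that $e^{-2dx}$ is an eigenvalue of $A(s_x) \otimes A(s_x)$. In other words, $s_x$ is a zero of
\[ q = \det \big( 1 - e^{2dx} A \otimes A \big) \in \Z[e^{2dx}][t^{\pm 1}]. \]
By Lemma~\ref{lem.mu}(1) all eigenvalues of $A(s)$ tend to $0$ with $s$, so $q(s)$ tends to $1$. Hence $q$ is a polynomial in $t$ with constant term $1$. In particular $q \neq 0$, so $s_x$ is algebraic over $\Q(e^x)$. For $x = 0$ the reciprocal polynomial of $q$ is monic, has integer coefficients, and vanishes at $s_0^{-1}$.
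\end{proof}

\begin{remark}
The matrix $A$ in this proof may depend on $x$. We have not shown that finitely many matrices suffice for all $x$.
\end{remark}

\end{document}
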